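# Connection matrices are quotients: a short proof of the Harker–Mischaikow–Spendlove theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harker, Mischaikow and Spendlove showed that a chain complex filtered by a finite distributive lattice has a connection matrix, unique up to filtered isomorphism, with the same persistent homology. We give a self-contained proof in about a page. For each join-irreducible $p$, choose any complement $K_p$ to the relative cycles at $p$, and put $K=\sum_p K_p$. The differential of $C/(K+dK)$ is then a connection matrix. The proof uses no Morse theory, perturbation lemma or iterated reduction. The same argument proves the correctness of their algorithm and expresses a connection matrix as one Schur complement.

## 1. The theorem

Complexes are $\mathbb Z$-graded vector spaces over an arbitrary field, of any dimension, with a differential $d$ of degree $-1$. All subspaces are $\mathbb Z$-graded, and complements are chosen degree by degree. We suppress the degree from the notation.

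Let $L$ be a finite distributive lattice. Let $P\subseteq L$ be its set of *join-irreducibles*, the elements $p$ with exactly one lower cover $p^-$. Thus $a<p$ implies $a\le p^-$.

A *filtered complex* is a complex $C$ with subcomplexes $C^a$, $a\in L$, such that
$$C^0=0,\qquad C^1=C,\qquad C^{a\vee b}=C^a+C^b,\qquad C^{a\wedge b}=C^a\cap C^b .$$
A linear map $f\colon C\to M$ is *filtered* if $fC^a\subseteq M^a$ for all $a$. A *filtered equivalence* is a chain homotopy equivalence in which both chain maps and both homotopies are filtered.

A *grading* of a filtered complex $M$ is a decomposition $M=\bigoplus_{p\in P}M_p$ with $M^a=\bigoplus_{p\le a}M_p$ for all $a$. Between graded complexes, the filtered maps are the upper triangular ones. The complexes graded by a finite poset in [HMS] are the case where $L$ is the lattice of down-sets of that poset.

A graded complex $(M,\Delta)$ is *strict* if $\Delta M_p\subseteq\bigoplus_{q<p}M_q$ for all $p\in P$, or equivalently if $\Delta M^p\subseteq M^{p^-}$ for all $p\in P$. A *Conley complex* of $C$ is a strict graded complex that is filtered equivalent to $C$. Its differential is a *connection matrix* of $C$. These are Definitions 4.23 and 7.17 of [HMS].

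**Theorem.** *Let $C$ be a filtered complex.*

**(a) Existence.** *$C$ has a Conley complex with $M_p=H(C^p/C^{p^-})$ for every $p\in P$.*

**(b) Persistence.** *For every Conley complex $M$ of $C$ there are isomorphisms $H(C^a)\cong H(M^a)$, $a\in L$, commuting with the maps induced by inclusions. In particular, for $a\le b$ the persistent homology groups agree:*
$$\operatorname{im}\bigl(H(C^a)\to H(C^b)\bigr)\;\cong\;\operatorname{im}\bigl(H(M^a)\to H(M^b)\bigr).$$

**(c) Uniqueness.** *Every filtered equivalence between strict graded complexes is an isomorphism with filtered inverse. Hence any two Conley complexes of $C$ are isomorphic as filtered complexes.*

For a finite cell complex $\mathcal X$ with a lattice of closed subcomplexes $\mathcal X^a$, take $C^a=C(\mathcal X^a)$. Then
$$M^a=\bigoplus_{p\le a}H(\mathcal X^p,\mathcal X^{p^-}),$$
and (b) is the main theorem of [HMS], their Theorem 1.1. Part (b) follows quickly from the definitions. The substance lies in (a), which supplies the connection matrix that Theorem 1.1 refers to. We therefore prove all three parts from scratch.

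## 2. Previous proofs and what is new

Connection matrices and their first existence theorem, in a homological formulation, are due to Franzosa [F]. The chain-level statement (a) has been proved in four ways.

1. **Induction over the poset.** Robbin and Salamon [RS, Theorem 8.1 and Corollary 8.2] construct a Conley complex inductively, as a subcomplex of $C$. Mrozek and Wanner give a detailed account [MW, Lemma 5.3.1 and Theorem 5.3.2].

2. **Iterated discrete Morse theory.** Harker, Mischaikow and Spendlove [HMS, §§5–6 and Theorem 8.1] use acyclic matchings, the Morse complex theorem, splitting homotopies and towers of reductions.

3. **Cancelling one pair of generators at a time.** This method goes back at least to [KMS]. It is used for multifiltered complexes in [FK] and [BLL, Remark 23], and together with matrix reduction for connection matrices in [DLMS]; see also [DHL]. One verifies that a cancellation is a filtered equivalence, iterates, and then identifies what survives with relative homology.

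4. **Homological perturbation.** Torras-Casas, Yim and Pennig [TYP] contract each relative complex onto its homology and apply the perturbation lemma. This uses a series, a nilpotence argument, and the contraction identities for the perturbed maps.

The last two are the shortest routes I know. Parts (b) and (c) are Theorem 10.3 and Proposition 4.27 of [HMS].

**What is new** is the proof of (a). It rests on two observations.

* The other proofs start from a grading of $C$ and then correct for the off-diagonal part of $d$. We choose the grading *after* choosing $K_p$, so that the actual boundaries $dK_p$ lie in grade $p$. The homotopy is then just $dk\mapsto k$.
* We realize the Conley complex as a *quotient*. The homology representatives need not span a subcomplex, so they never have to be corrected.

As a result, the choices at different $p$ are arbitrary and independent of one another, and the groups $H(C^p/C^{p^-})$ appear by construction. The entire verification is Lemma 2 below. Route 3 needs the case $\dim K=1$ of that lemma for each cancellation, and the general case takes no longer. The only induction is in Lemma 1, which the other routes also need in order to pass from a general lattice filtration to a grading.

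The individual ingredients are known. Lemma 1 appears in [RS] and in the proof of [HMS, Theorem 7.3]. Splitting a complex into boundaries, homology and a complement to the cycles is textbook material [W, §1.4], and such splittings also underlie routes 1 and 4. The operator $1-dh-hd$, and the acyclic complex spanned by matched cells and their boundaries, are familiar from algebraic Morse theory [S, K]. To my knowledge, they have not previously been combined in this way. The arguments for (b) and (c) are essentially those of [HMS], without the categorical language.

Section 3 is the complete proof and relies on no cited result. Sections 4 and 5 recover the other main results of [HMS].

## 3. The proof

**Lemma 1.** *If $C^p=C^{p^-}\oplus V_p$ for every $p\in P$, then $C^a=\bigoplus_{p\le a}V_p$ for every $a\in L$.*

*Proof.* The spaces $V_p$ with $p\le a$ span $C^a$, by induction on $a$. This is clear for $a=0$. For $a\in P$, use $C^a=C^{a^-}+V_a$. Any other $a$ has two distinct lower covers $b,c$, and then $C^a=C^b+C^c$.

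Suppose $\sum_q v_q=0$ with $v_q\in V_q$ not all zero. Take $p$ maximal with $v_p\ne0$, and let $b$ be the join of the other $q$ with $v_q\neq 0$. Each such $q$ has $p\wedge q\le p^-$, so $p\wedge b\le p^-$ by distributivity. Hence $v_p\in C^p\cap C^b\subseteq C^{p^-}$, which forces $v_p=0$, a contradiction. ∎

**Lemma 2.** *Suppose that for every $p\in P$ we have subspaces $K_p,R_p$ with*
$$C^p=C^{p^-}\oplus K_p\oplus dK_p\oplus R_p\qquad\text{and}\qquad d|_{K_p}\ \text{injective}. \tag{1}$$
*Put $K=\sum_pK_p$. Let $\pi\colon C\to M=C/(K+dK)$ be the quotient map, and put $M^a=\pi C^a$. Then $M$ is graded by the spaces $\pi R_p\cong R_p$, and $\pi$ is a filtered equivalence.*

*Proof.* The space $K+dK$ is a subcomplex because $d^2=0$. By Lemma 1,
$$C^a=\bigoplus_{p\le a}(K_p\oplus dK_p\oplus R_p),$$
which proves the first claim.

Define $h\colon C\to C$ by $h(dk)=k$ for $k\in K_p$, and $h=0$ on each $K_p\oplus R_p$. It is filtered, by the displayed decomposition. The chain map $dh+hd$ takes values in $K+dK$, and it is the identity on $K$ and on $dK$. So $1-dh-hd$ factors through $\pi$:
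$$1-dh-hd=\iota\pi$$
for a chain map $\iota\colon M\to C$. This map is filtered, since $\iota M^a=(1-dh-hd)C^a\subseteq C^a$. Finally $\pi(dh+hd)=0$ gives $\pi\iota\pi=\pi$, so $\pi\iota=1$. ∎

**Proof of (a).** The relative cycles and relative boundaries at $p$ are
$$Z_p=\{x\in C^p: dx\in C^{p^-}\}\quad\supseteq\quad B_p=C^{p^-}+dC^p .$$
Choose any complements
$$C^p=Z_p\oplus K_p,\qquad Z_p=B_p\oplus R_p .$$
If $k\in K_p$ and $dk\in C^{p^-}$, then $k\in Z_p\cap K_p=0$. So $d$ is injective on $K_p$ and $C^{p^-}\cap dK_p=0$. Since $dZ_p\subseteq C^{p^-}$, we get $B_p=C^{p^-}\oplus dK_p$, and (1) holds.

By Lemma 2, $M=C/(K+dK)$ is filtered equivalent to $C$ and is graded by
$$\pi R_p\cong Z_p/B_p=H(C^p/C^{p^-}).$$
Its differential $\Delta$ is strict because $\Delta\pi R_p=\pi dR_p\subseteq\pi C^{p^-}=M^{p^-}$. ∎

**Proof of (b).** Let $f\colon C\to M$ be a filtered equivalence. The map $f$, its homotopy inverse and both homotopies restrict to level $a$. So $f$ induces an isomorphism $H(C^a)\to H(M^a)$. These isomorphisms come from restrictions of one map, so they commute with inclusions. Hence the isomorphism at $b$ carries the image of $H(C^a)$ onto the image of $H(M^a)$. ∎

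**Proof of (c).** Let $f\colon M\to M'$ be a filtered equivalence of strict graded complexes, with homotopy inverse $g$. Write $gf=1-N$, where $N=\Delta s+s\Delta$ and $s$ is filtered. Since $\Delta$ is strictly upper triangular, so is $N$. Thus $N$ is nilpotent, and $gf$ has the filtered inverse $1+N+N^2+\cdots$. The same holds for $fg$. So $f$ has filtered left and right inverses, which must agree. Any two Conley complexes of $C$ are filtered equivalent through $C$, so they are isomorphic. ∎

This completes the proof of the theorem.

**Example.** Take the path with $de_0=v_1-v_0$ and $de_1=v_2-v_1$. Let $P=\{p<q\}$, with $e_1$ entering at $q$ and all other cells at $p$. We may choose
$$K_p=\langle e_0\rangle,\quad R_p=\langle v_0,v_2\rangle,\quad K_q=0,\quad R_q=\langle e_1\rangle .$$
Then $R_p\oplus R_q$ is not a subcomplex, since $de_1$ involves $v_1$. The quotient identifies $v_1$ with $v_0$ and gives $\Delta e_1=v_2-v_0$.

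**Remark.** The proof of (a) also covers complexes graded by an infinite well-founded poset, the setting of [TYP]. Let $a$ range over down-sets, and let $C^p$ and $C^{p^-}$ be the sums of the grades $\le p$ and $<p$. In Lemma 1, spanning follows by well-founded induction from $C^{p^-}=\sum_{q<p}C^q$. The rest is unchanged.

## 4. The categorical and classical formulations

**Equivalences of categories** [HMS, Theorems 7.8 and 8.1]. By Lemma 1, every filtered complex has a grading. In both settings the morphisms are the filtered chain maps, so forgetting the grading is an equivalence of categories.

Now pass to filtered homotopy classes of maps. The inclusion of the strict complexes is full and faithful by definition, and essentially surjective by (a). It is therefore an equivalence. An inverse, the *Conley functor*, sends $C$ to $C/(K+dK)$ and the class of $f\colon C\to C'$ to the class of $\pi'f\iota$.

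**Franzosa's definition** [HMS, Definition 9.19 and Theorem 9.23]. Let $C$ be graded. A set $I\subseteq P$ is *convex* if $p\le r\le q$ and $p,q\in I$ imply $r\in I$. For such $I$, taking the $I\times I$ block respects composition of upper triangular maps. So the block of $d$ defines a complex $C(I)$, and a filtered equivalence $f\colon C\to M$ induces homotopy equivalences $C(I)\to M(I)$.

Suppose $I$ and $J$ are disjoint, the sets $I$, $J$ and $I\cup J$ are convex, and no element of $J$ lies below an element of $I$. Then neither $d$ nor $f$ has a nonzero block from $I$ to $J$. So the blocks of $f$ map the short exact sequence
$$0\to C(I)\to C(I\cup J)\to C(J)\to0$$
to the corresponding sequence for $M$, inducing an isomorphism of long exact sequences. For strict $M$, this says that $\Delta$ is a connection matrix in Franzosa's sense.

Part (b) also holds if "connection matrix" is read in Franzosa's sense. Take $I$ and $I\cup J$ to be down-sets in these isomorphisms of long exact sequences.

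## 5. Computation

Suppose $C$ has a finite homogeneous basis $X=\bigsqcup_pX_p$ of *cells*, with $C^a$ spanned by the *fibres* $X_p$, $p\le a$. For a filtered cell complex, Lemma 1 shows that $X_p=\mathcal X^p\setminus\mathcal X^{p^-}$ has this property. Let $D$ be the matrix of $d$. Write $D[U,V]$ for its submatrix with rows $U$ and columns $V$, and put $D_p=D[X_p,X_p]$.

**Proposition 3.** *Partition each $X_p$ as $A_p\sqcup S_p\sqcup Q_p$ so that $D[Q_p,S_p]$ is square and invertible, possibly empty. Let $A,S,Q$ be the unions over $p$. Then (1) holds with $K_p=\langle S_p\rangle$ and $R_p=\langle A_p\rangle$. In the basis $\pi A$, the differential of $M$ is*
$$\Delta=D[A,A]-D[A,S]\,D[Q,S]^{-1}D[Q,A]. \tag{2}$$
*If $|S_p|=\operatorname{rank}D_p$ for all $p$, then $\Delta$ is a connection matrix.*

*Proof.* The quotient $C^p/(C^{p^-}\oplus K_p\oplus R_p)$ has basis $Q_p$. The map $d$ sends $K_p$ isomorphically onto it, with matrix $D[Q_p,S_p]$. This gives (1).

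The matrix $D[Q,S]$ is block triangular with invertible diagonal blocks, so it is invertible. For $x\in C$, the definition of $h$ shows that $x-dhx$ has no $Q$-coordinates. Hence, in coordinates,
$$hx=D[Q,S]^{-1}x_Q,\qquad \pi x=(x-dhx)_A=x_A-D[A,S]\,hx .$$
Taking $x=d\xi$ for $\xi\in A$ gives (2).

If $|S_p|=\operatorname{rank}D_p$, the independent columns $S_p$ span the column space of $D_p$. Then $dC^p\subseteq C^{p^-}+dK_p$, so $\Delta M^p\subseteq M^{p^-}$. ∎

### The algorithm of Harker, Mischaikow and Spendlove

Call $\tau$ a *facet* of $\sigma$ if they lie in the same fibre and $D[\tau,\sigma]\ne0$. One round of [HMS, Algorithm 6.8] empties each fibre $X_p$ by the following rule.

* If some remaining cell $\sigma$ has exactly one remaining facet $\tau$, remove both, putting $\sigma$ in $S_p$ and $\tau$ in $Q_p$.
* Otherwise remove a cell with no remaining facet and put it in $A_p$. A remaining cell of least dimension qualifies.

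Next, back substitution finds the chain $\gamma x\in\langle S\rangle$ for which $x-d\gamma x$ has no $Q$-coordinates. The complex is replaced by $\langle A\rangle$ with differential $\psi d\phi$, where $\psi x=(x-d\gamma x)_A$ and $\phi=(1-\gamma d)|_{\langle A\rangle}$. The algorithm stops after a round with $S=\varnothing$.

**Corollary 4** [HMS, Theorem 6.9]. *This algorithm halts and returns a Conley complex.*

*Proof.* Order the pairs $(\sigma,\tau)$ by a linear extension of $P$, and within a fibre by time of removal. Then $D[Q,S]$ is upper triangular with nonzero diagonal. So back substitution succeeds, Proposition 3 applies, and $\gamma=h$. Identifying $M$ with $\langle A\rangle$, we have $\psi=\pi$ and $\phi=\iota$, so $\psi d\phi=\Delta\pi\iota=\Delta$. By Lemma 2, each round is a filtered equivalence.

Every round but the last lowers the number of cells, so the algorithm halts. In the last round cells are removed one at a time, each after all its facets. A cell with a facet would at some moment have exactly one left, and a pair would then be removed. So no cell has a facet, and the output is strict. ∎

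### One round suffices

**Corollary 5.** *Suppose $n\times n$ matrices can be multiplied in $O(n^\omega)$ field operations, where $2<\omega\le3$. Given $D$ and the fibres, a connection matrix of a complex with $n$ cells can be computed in $O(n^\omega)$ field operations.*

*Proof.* Let $S_p$ index a maximal independent set of columns of $D_p$, so that $D_p$ is injective on $\langle S_p\rangle$. If both $k$ and $D_pk$ lie in $\langle S_p\rangle$, then $D_p^2k=0$ gives $D_pk=0$, and so $k=0$. Thus $D[X_p\setminus S_p,S_p]$ has independent columns. Let $Q_p$ index a maximal independent set of its rows, and let $A_p$ consist of the remaining cells. By Proposition 3, formula (2) gives a connection matrix.

For a matrix with at most $m$ rows and columns, maximal independent sets of rows and of columns can be found in $O(m^\omega)$ field operations [IMH]. The same bound holds for inverting a nonsingular matrix [BH]. Since $\sum_p|X_p|^\omega\le n^\omega$, the total cost is $O(n^\omega)$. ∎

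For comparison, the elimination algorithms of [DLMS, DHL, TYP] run in cubic time.
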